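# SU(6) Heisenberg model on the honeycomb lattice: a dressed plaquette state below the tensor-network energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit plaquette wave function for the SU(6) Heisenberg model on the honeycomb lattice and evaluate its energy analytically in the thermodynamic limit. The tree diagrams can be summed exactly and give −1.04501 per site. Loop corrections vanish through second order and equal −1.1×10⁻⁴ at third order. The resulting energy, −1.045(1), is 0.014 below the best tensor-network value known to us and 0.037 below the projected chiral spin liquid. The uncertainty is an estimate of the truncation error. By a separate argument we prove the weaker bound e₀ ≤ −1.0146, which already lies below the energies of both Gutzwiller projected candidates.

---

Mott insulators of alkaline-earth atoms realize Heisenberg models with SU(N) symmetry [1], in which singlet crystals compete with chiral spin liquids [2]. For SU(6) on the honeycomb lattice, mean-field theory favors the chiral state [3]. Nataf *et al.* [4] found a crystal of hexagonal singlets instead, using exact diagonalization, variational Monte Carlo (VMC) and infinite projected entangled pair states (iPEPS).

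Their VMC energies on 288 sites are almost degenerate: −1.0082 per site for the plaquette state and −1.0077 for the chiral state. A later extrapolation by Dufour and Mila even put the single chiral wave function slightly lower [5], and the question has since been described as open [6]. The lowest thermodynamic-limit variational energy we know of is the iPEPS result of Ref. [4], about −1.031 at bond dimension 36 [7].

In this paper we lower that energy with a state that can be written in one line. We evaluate it by belief propagation and its loop series [8–11], which SU(6) symmetry reduces here to a hand calculation. Like an iPEPS contraction, this evaluation involves a truncation and is not a theorem. We therefore also give a fully rigorous bound, which improves on VMC but does not reach iPEPS.

The Hamiltonian is

$$\mathcal H=\sum_{\langle i,j\rangle}P_{ij},\qquad P_{ij}=\tfrac16+V_{ij},\qquad V_{ij}=\sum_{a=1}^{35}S_i^aS_j^a, \tag{1}$$

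where $P_{ij}$ exchanges two colors and ${\rm tr}\,S^aS^b=\delta^{ab}$. We write $\kappa=35/36$ and $[abc]={\rm tr}\,S^aS^bS^c$. The completeness relation gives

$$V^2=\kappa-\tfrac13V,\qquad \sum_{abc}[abc]^2=-\tfrac{35}3,\qquad \sum_{abc}[abc][acb]=17\cdot\tfrac{35}3. \tag{2}$$

***Wave function:*** Cover the lattice with disjoint hexagons. They form a triangular lattice, and neighboring hexagons are joined by a single *weak* bond. Let $|0\rangle$ be the antisymmetric singlet of a hexagon. Its reduced density matrices are normalized antisymmetrizers. For traceless matrices on distinct sites, it follows that

$$\langle X_iY_i\rangle=\frac{{\rm tr}XY}{6},\qquad \langle X_iY_j\rangle=-\frac{{\rm tr}XY}{30},\qquad \langle X_iY_jW_k\rangle=\frac{{\rm tr}XYW+{\rm tr}XWY}{120}. \tag{3}$$

The second formula needs only one of $X,Y$ to be traceless.

Set $\tau_{xy}=-P_{xy}$, so that $\tau_{xy}|0\rangle=|0\rangle$. Let $K$ be the sum of $\tau_{xy}$ over the six edges of a hexagon, and $Z$ the sum over all fifteen pairs of its sites. Our state is

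$$|\Psi\rangle=\prod_{h}F_h\prod_{\langle ij\rangle\ \rm weak}(1-gV_{ij})\bigotimes_h|0\rangle_h,\qquad F=9+3K-Z. \tag{4}$$

It is a real SU(6) singlet with all the symmetries of the plaquette crystal. The weak-bond factors exchange particles between singlets, and $K$ lets an exchanged particle spread around its new hexagon. The Casimir term $Z$ keeps the mean of $F$ nearly independent of the number of exchanged particles, so that multiple exchanges are not suppressed.

***Tree diagrams:*** Expand $\langle\Psi|\mathcal H|\Psi\rangle/\langle\Psi|\Psi\rangle$ in graphs of weak bonds. On a tree, cutting a bond separates the network into two SU(6)-invariant parts. Call the site at the cut 0, and denote by $\langle\cdot\rangle'$ the contraction of its hexagon with the other five branches. Symmetry leaves five amplitudes:

$$\begin{aligned}
&\langle F^2\rangle'=n_0,\qquad \langle S_0^aF^2S_0^b\rangle'=\tfrac16n_1\delta^{ab},\qquad \langle S_0^aFS_0^cF\rangle'=\tfrac16u\,\delta^{ac},\\
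&\langle S_0^aFS_0^cFS_0^b\rangle'=\tfrac16\big(y_+[acb]+y_-[abc]\big).
\end{aligned} \tag{5}$$

This branch acts on the site across the cut as $\rho\mapsto n_0\rho+\frac16g^2n_1\sum_aS^a\rho S^a$. Up to normalization, this map *erases* that site, replacing it by the maximally mixed state, with probability

$$q=\frac{g^2n_1}{n_0+\kappa g^2n_1}. \tag{6}$$

The sum of all trees is thus a single-hexagon problem: erase each site of a singlet with probability $q$, then apply $F$.

Put $\eta=1-q$, $\beta=-q/6$ and $\alpha=\eta+\beta$. In a product of $\tau$'s, an erased site drops out of its cycle with a factor $-1/6$, unless it is the last site of that cycle. What remains acts on intact sites and has expectation 1. Expectations therefore factorize over cycles, and a cycle of length $\ell$ contributes

$$p_\ell=\alpha^\ell-\beta^\ell+q\beta^{\ell-1}=\alpha^\ell-7\beta^\ell. \tag{7}$$

**Table I.** Number of products of transpositions of each cycle type.

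| | identity | (2) | (3) | (2,2) | (4) | (3,2) | (2,2,2) |
|---|---|---|---|---|---|---|---|
| $K^2$ | 6 | | 12 | 18 | | | |
| $ZK$ | 6 | | 48 | 36 | | | |
| $Z^2$ | 15 | | 120 | 90 | | | |
| $K^3$ | | 96 | | | 36 | 72 | 12 |
| $ZK^2$ | | 162 | | | 180 | 180 | 18 |
| $Z^2K$ | | 306 | | | 576 | 432 | 36 |

Since $Z$ commutes with $K$, Table I gives

$$\begin{aligned}
\langle F^2\rangle&=114+54p_2-60p_3+36p_2^2,\\
\langle FKF\rangle&=216+684p_2-216p_3+324p_2^2-180p_4+36p_2^3 .
\end{aligned} \tag{8}$$

The energy of a hexagon edge is $e_s=-\langle FKF\rangle/(6\langle F^2\rangle)$.

To compute the amplitudes (5), write $F=F'+\sum_{x=1}^5J_x\tau_{0x}$, where $J=(2,-1,-1,-1,2)$ and $F'$ does not act on site 0. The required weights are as follows.

- We have $\sum J_x=1$, $\sum J_x^2=11$ and $\sum_{x\ne y}J_xJ_y=-10$.
- The transpositions in $F'$ have total weight 2, and those touching $x$ have weight $1-J_x$. Their products with $J_x\tau_{0x}$ therefore have total weight $-10$ when they overlap and 12 when they are disjoint.
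- The same counting gives $w\equiv\langle F'^2\rangle'=103+36p_2-30p_3+12p_2^2$.

A cycle through site 0 and $k$ other sites contributes $\alpha^k$ to $n_0$. In $n_1$, the two spin operators end up on the same site only if all $k$ sites are erased. Otherwise Eq. (3) gives a relative factor $-1/5$. The contribution to $n_1$ is thus

$$\xi_k=\beta^k-\tfrac15(\alpha^k-\beta^k).$$

Table II lists all the terms. In its second and third rows, $S_0^c$ merges with the bra or the ket operator. In the fourth row, $\tau_{0x}S^c_0\tau_{0x}=S^c_x$, which contributes only if $x$ is intact. In the last row, the terms in $\beta^2$, $\beta\eta$ and $\eta^2$ come from erasing both, one or neither of $x,y$.

**Table II.** Contributions to the amplitudes (5). Each amplitude is the weighted sum of its column. For $n_0$ and $n_1$, the factor $S=S_0^c$ is omitted from the word.

| word | weight | $n_0$ | $n_1$ | $u$ | $y_+$ | $y_-$ |
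|---|---|---|---|---|---|---|
| $F'SF'$ | $w$ | 1 | 1 | 1 | 1 | 0 |
| $S\tau_{0x}$ + h.c. | $9+12p_2$ | $2\alpha$ | $2\xi_1$ | $\alpha+\xi_1$ | $2\xi_1$ | 0 |
| $\tau_{xy}S\tau_{0x}$ + h.c. | $-10$ | $2\alpha^2$ | $2\xi_2$ | $\alpha^2+\xi_2$ | $2\xi_2$ | 0 |
| $\tau_{0x}S\tau_{0x}$ | 11 | 1 | 1 | $-\eta/5$ | 0 | $-\eta/5$ |
| $\tau_{0x}S\tau_{0y}$ | $-10$ | $\alpha^2$ | $\xi_2$ | $\beta^2+\frac45\beta\eta-\frac15\eta^2$ | $\beta^2-\frac25\beta\eta+\frac1{20}\eta^2$ | $\eta^2/20$ |

Joining two branches with Eq. (2) gives the weak-bond energy

$$e_w=\frac16+\kappa\,\frac{-2gu^2+\frac13g^2\,(34y_+y_--y_+^2-y_-^2)}{n_0^2+\kappa g^2n_1^2}. \tag{9}$$

We choose $q=0.09$ and let Eq. (6) determine $g>0$. Then $p_2=0.79945$, $p_3=0.716941$, $p_4=0.641641$, and

$$\begin{gathered}
\langle F^2\rangle=137.16217,\qquad \langle FKF\rangle=717.93821,\\
n_0=138.19285,\qquad n_1=126.41366,\qquad u=124.26986,\\
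y_+=113.34341,\qquad y_-=-2.41605,\qquad g=0.328360 .
\end{gathered}$$

As a check, the two independent enumerations satisfy the required identity $\langle F^2\rangle=(1-\kappa q)n_0+\kappa qn_1$. The fixed point (6) is strongly stable, because $n_1/n_0$ varies only from 0.900 to 0.915 between $q=0$ and $q=0.09$.

There is one hexagon edge and half a weak bond per site, so

$$e_s=-0.87237,\qquad e_w=-0.34528,\qquad e_{\rm tree}=e_s+\tfrac12e_w=-1.04501 . \tag{10}$$

***Loop corrections:*** We now expand $e-e_{\rm tree}$ in powers of $g$. Divide $F$ by 12, so that $F|0\rangle=|0\rangle$. On $N_s$ sites,

$$\mathcal H=-\tfrac{11}{12}N_s+\sum_h(6-K_h)+\sum_{\rm weak}V_{ij}.$$

Each factor $V$, whether from the ket, the bra or $\mathcal H$, draws a line on the triangular lattice. Every bond of a nonzero tree diagram carries at least two lines. Trees that overlap themselves when placed on the lattice therefore first appear at order $g^5$. At lower orders only closed loops correct Eq. (10).

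Because $\sum_xS_x^a|0\rangle=0$, a state $\sum_x\phi(x)S_x^a|0\rangle$ can be labeled by a function $\phi$ with zero sum. By Eq. (3), two such states have overlap $\phi\cdot\phi'/5$. On these states $6-K$ acts as the positive ring Laplacian $\Delta$, and $Z=9$, so $F=\frac32-\frac14\Delta$. Hence $FS_0^a|0\rangle$ is labeled by

$$\phi_0=\tfrac14(3,0,-1,-1,-1,0).$$

Let $\phi_r$ be its rotation by $r$ sites. Two lines that reach a hexagon at sites a distance $r$ apart give $\delta^{ab}$ times one of four amplitudes:

- $A=-1/30$, if both come from the ket or both from the bra.
- $B_r=\phi_0\cdot\phi_r/5$, if one comes from each. Here $B_1=1/40$ and $B_2=-1/16$.
- $E_r=\phi_r\cdot\Delta\phi_0/5$, if $6-K$ is inserted between a ket line and a bra line. Here $E_1=-3/80$.
- $C_r=\phi_0(r)/5$, if one line comes from $\mathcal H$. Here $C_1=0$.

The vanishing of $C_1$ removes the only loop of order $g^2$, a triangle with one line from $\mathcal H$. At order $g^3$ it removes the rhombi, since every side of a rhombus touches an acute corner. It also removes the triangles in which the line from $\mathcal H$ is alone on its bond. Two diagrams remain, and each occurs once per site.

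(i) *A triangle with $6-K$ at one corner.* Four assignments of the lines to bra and ket contribute, giving

$$35(-g)^3\cdot4AB_1E_1=-\tfrac{7}{1600}g^3 .$$

(ii) *A triangle with an additional line from $\mathcal H$ on one side.* Take the other line on that side from the ket; the bra gives an equal term. At each end of this side, Eq. (3) gives one of

$$\langle S_0^cFS_0^aS_1^b\rangle=-\frac{30[cab]+6[cba]}{960},\qquad \langle S_1^bFS_0^cFS_0^a\rangle=-\frac{[cab]+5[cba]}{960}.$$

Contract these using Eq. (2), in units of $35/(3\cdot960^2)$. The first with itself gives 5184, the second with itself 144, and the mixed product 2592. Including the third corner, the diagram equals

$$2(-g)^3\,\frac{35}{3\cdot960^2}\big[(5184+144)A+2\cdot2592\,B_1\big]=\tfrac7{5760}g^3 .$$

Adding (i) and (ii),

$$e-e_{\rm tree}=-\tfrac{91}{28800}\,g^3+O(g^4), \tag{11}$$

and the cubic term is $-1.1\times10^{-4}$.

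Loops are small because each corner involves a correlation between different sites of an SU(6) singlet. Longer loops are much smaller still. The leading weights of a triangle and a rhombus in the norm are

$$-35g^3\sum_\pm(A\pm B_1)^3=2.5\times10^{-4},\qquad 35g^4\sum_\pm(A\pm B_1)^2(A\pm B_2)^2=1.4\times10^{-6}.$$

Higher orders also dress the triangles, and we expect this to change their contribution by a factor of order one. Taking about ten times the computed correction as the uncertainty, we obtain

$$\boxed{e[\Psi]=-1.045(1)} \tag{12}$$

We have not proved a bound on the remainder in Eq. (11). To cancel the gain over iPEPS, it would have to be more than a hundred times the leading term and of the opposite sign.

***Rigorous bound:*** A simpler dressing can be controlled with no expansion.

**Theorem.** *The ground-state energy per site of (1) satisfies $e_0\le-1.0146$ in the thermodynamic limit.*

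*Proof.* Build an $L\times L$ array of hexagons row by row. In all but $O(L)$ steps, three consecutive sites $1,2,3$ of the new hexagon are attached to sites $1',2',3'$ of three different old hexagons. Each primed site has exactly two old bonds. We show that such a step lowers the ground-state energy by at least $6.088$. The other steps each change it by $O(1)$.

Let $\psi$ be an exact ground state of the old Hamiltonian $H$, with energy $E$. With $V_\ell=V_{\ell'\ell}$, take the trial state

$$\Phi=G_1G_2G_3\,\psi\otimes|0\rangle,\qquad G_\ell=\sqrt{180/187}\,\big(1-V_\ell/5\big).$$

Set $t=372/935$ and $s=36/935$. For any operator $X$,

$$G_\ell^2=1-tV_\ell,\qquad G_\ell XG_\ell=\tfrac12\{G_\ell^2,X\}+s\,(P_{\ell'\ell}XP_{\ell'\ell}-X). \tag{13}$$

On the new hexagon, $D_{xy}=1+P_{xy}$ annihilates $|0\rangle$. The new Hamiltonian is $H-\frac{11}2+\sum D+\sum V_\ell$, where $\sum D$ runs over the six edges. It suffices to show that

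$$Q=\Big\langle\Phi\Big|\,H-E+\sum D+\sum V_\ell+0.588\,\Big|\Phi\Big\rangle<0 .$$

Write $v_{\ell m}=V_{\ell'm'}$, $v=v_{12}+v_{13}+v_{23}$, and $T=\sum([abc]+[acb])S_{1'}^aS_{2'}^bS_{3'}^c$. The operator $T$ is the sum of the two 3-cycles, minus one third of the sum of the three transpositions, plus $1/9$. Hence $T\le28/9$. Define

$$R_1=\tfrac76\big(1-\tfrac{t^2}{30}v_{23}\big)+\tfrac t{30}(v_{12}+v_{13})+\tfrac{t^2}{120}T,$$

and $R_2,R_3$ by cyclic permutation. By Eqs. (3) and (13), the map $X\mapsto\langle0|G_1G_2G_3XG_1G_2G_3|0\rangle$ gives

$$\begin{aligned}
1&\mapsto1-\tfrac{t^2}{30}v-\tfrac{t^3}{120}T,\\
\textstyle\sum V_\ell&\mapsto-3\kappa t+\tfrac{\kappa t^3}{30}v+\big(1+\tfrac t3\big)\big(\tfrac t{15}v+\tfrac{t^2}{40}T\big),\\
D_{61}&\mapsto sR_1,\\
D_{12}&\mapsto s(R_1+R_2)-\big(2st+\tfrac{t^2}2\big)\big(\tfrac15v_{12}+\tfrac t{40}T\big)+s^2\big[v_{12}-\tfrac76-\tfrac t{30}(v_{13}+v_{23})\big].
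\end{aligned}$$

The images of $D_{34}$ and $D_{23}$ follow by exchanging 1 and 3. Those of $D_{45}$ and $D_{56}$ vanish.

For $H-E$, the anticommutators in Eq. (13) cancel because $H\psi=E\psi$, as in Feynman's single-mode argument [12]. Each of the six old bonds $(k,\ell')$ then contributes

$$-sV_{k\ell'}+s\Big[\tfrac t{30}(V_{km'}+V_{kn'})+\tfrac{t^2}{120}T_{km'n'}+\tfrac{t^2}{30}V_{k\ell'}v_{mn}\Big].$$

Here $\{\ell,m,n\}=\{1,2,3\}$, and $T_{km'n'}$ is $T$ on the indicated sites. Since $-7/6\le V\le5/6$, the bracket is at most $t/18+7t^2/270+49t^2/1080<0.0334$. The six brackets, multiplied by $s$, thus total less than $0.00772$.

Collecting terms, with coefficients accurate to $10^{-5}$,

$$Q\le\Big\langle-0.30637+0.00772+0.00229\,T+0.03051\,v_{13}+0.01005\,(v_{12}+v_{23})-s\sum V_{k\ell'}\Big\rangle_\psi .$$

For $\lambda\ge0$ and three distinct sites, diagonalization in the irreducible representations of $S_3$ gives

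$$\lambda V_{xy}-sV_{xk}\le\sqrt{\lambda^2+\lambda s+s^2}+\tfrac16(s-\lambda).$$

Share the $v_{13}$ term equally among the four old bonds at $1'$ and $3'$. Pair $v_{12}$ and $v_{23}$ with the two old bonds at $2'$. These six combinations total at most $0.29020$, and the $T$ term is at most $0.00715$. Therefore $Q<-0.001$, and $e_0\le-6.088/6<-1.0146$. ∎

***Ring exchange term:*** Ref. [4] also studied the model

$$\mathcal H(\theta)=\cos\theta\,\mathcal H+\sin\theta\sum i\,(P_\circ-P_\circ^{-1}),$$

where $P_\circ$ cyclically permutes a hexagon and the sum runs over all hexagons. Since $\Psi$ is real, its energy per site is $e[\Psi]\cos\theta$.

The projected chiral state has energy $-1.0077\cos\theta+\chi\sin\theta$. The eigenvalues of $P_\circ$ are sixth roots of unity and there is one hexagon for every two sites, so $|\chi|\le\sqrt3/2$. Given Eq. (12), $\Psi$ is therefore the lower of the two states at least for $|\theta|<0.04$.

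On 24 sites the chiral energy is minimal near $\theta=0.36$ [4], which suggests $|\chi|\approx0.38$ and a crossing near $\theta=0.10$. With the same $\chi$, the two 288-site projected states would already cross at $\theta\approx0.001$.

***Discussion:*** Table III compares the energies.

**Table III.** Energies per site of the Heisenberg model (1).

| state or method | energy | status |
|---|---|---|
| projected chiral state, 288 sites [4] | −1.0077 | Monte Carlo |
| projected plaquette state, 288 sites [4] | −1.0082 | Monte Carlo |
| hexagon-by-hexagon bound | ≤ −1.0146 | proved here |
| iPEPS, $D=36$ [4,7] | ≈ −1.031 | numerical contraction |
| dressed plaquette state (4) | −1.045(1) | exact tree sum, loops through $g^3$ |

The near degeneracy found by VMC thus reflects the limitations of the projected plaquette state. Dressing the hexagon singlets directly increases the advantage over the projected chiral state from 0.0005 to 0.037 per site.

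The strong and weak bond energies of $\Psi$ differ by 0.53, about twice the estimate of Ref. [4]. A short-ranged ansatz may well overstate the order. A variational comparison also cannot prove that the ground state is a plaquette crystal, since the chiral state could be improved too. To remain a candidate, however, it must gain about 0.037 per site, nearly twice the gain of 0.017 that would bring it to its mean-field energy of −1.025 [3,4].

---

**References**

[1] A. V. Gorshkov *et al.*, Nat. Phys. **6**, 289 (2010).

[2] M. Hermele, V. Gurarie and A. M. Rey, Phys. Rev. Lett. **103**, 135301 (2009).

[3] G. Szirmai, E. Szirmai, A. Zamora and M. Lewenstein, Phys. Rev. A **84**, 011611 (2011).

[4] P. Nataf, M. Lajkó, P. Corboz, A. M. Läuchli, K. Penc and F. Mila, arXiv:1601.00959; Phys. Rev. B **93**, 201113 (2016).

[5] J. Dufour and F. Mila, arXiv:1607.05227.

[6] X.-P. Yao, R. L. Luo and G. Chen, arXiv:2111.01611.

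[7] The preprint of Ref. [4] shows the iPEPS energies only in a figure. The value −1.031 is quoted from memory of the journal version and has not been rechecked. No derivation here depends on it.

[8] M. Chertkov and V. Y. Chernyak, Phys. Rev. E **73**, 065102 (2006).

[9] R. Alkabetz and I. Arad, Phys. Rev. Research **3**, 023073 (2021).

[10] G. Evenbly, N. Pancotti, A. Milsted, J. Gray and G. K.-L. Chan, arXiv:2409.03108.

[11] S. Midha and Y. F. Zhang, arXiv:2510.02290; J. Gray *et al.*, arXiv:2510.05647.

[12] R. P. Feynman, Phys. Rev. **94**, 262 (1954).
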